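\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\begin{document}

\title[The genus bound for curves in a 3-fold]
{A short proof of the genus bound for curves in a projective 3-fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Gennaro, Rapagnetta and Sabatino bounded the arithmetic genus of a
one-dimensional subscheme of large degree in a factorial projective
$3$-fold whose Picard group is generated by the hyperplane class. Their
bound is sharp up to its constant term, and their proof uses
wall-crossing. We give a short proof based on the Hilbert function of
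the generic hyperplane section. It works for curves of every degree,
lowers the constant term, and does not require the singularities of the
$3$-fold to be isolated.
\end{abstract}

\maketitle

\section{Introduction}

How large can the arithmetic genus $p_a(C)=1-\chi(\mathcal O_C)$ of a
curve of degree $d$ be, if $C$ is to lie in a given projective variety?
The question goes back to Halphen and Castelnuovo. Curve counting on
Calabi-Yau $3$-folds calls for an answer that covers all subschemes of
dimension $1$, including reducible and non-reduced ones \cite{Liu}.

\smallskip
$\bullet$ The classical results concern integral curves. Castelnuovo's
method bounds $p_a(C)$ from above by bounding from below the Hilbert
function of a general hyperplane section of $C$ \cite{EH}. If $C$ lies
on no surface of degree $<s$, then $p_a(C)\leq\frac{d^2}{2s}+O(d)$; see
\cite{GP} for curves in $\mathbb P^3$ and \cite{CCD} for curves in
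$\mathbb P^r$. Integrality typically enters through the uniform position
principle, which fails for arbitrary subschemes.

\smallskip
$\bullet$ For arbitrary subschemes, recent progress has come from
stability conditions on derived categories. In the setting of the next
theorem, Liu \cite{Liu} used wall-crossing to obtain
$p_a(C)\leq\frac{d^2}{2n}+\frac d2(n-4)+1$ for $d\gg n$. Di Gennaro,
Rapagnetta and Sabatino then found the optimal linear term. It involves
the arithmetic genus $\pi_X$ of the intersection of $X$ with two general
hyperplanes.

\begin{theorem}[{\cite[Theorem 1.3]{DRS}}]\label{old}
Let $X\subseteq\mathbb P^r$ be a factorial projective $3$-fold of degree
$n$, with finitely many singular points, such that $\mathcal O_X(1)$
generates $\operatorname{Pic}X$. Put $\nu=\frac43n(n+1)$. Every closed
subscheme $C\subset X$ of dimension $1$ and degree
$d>\frac{n^2}{2}\left[\frac23(n+1)+4+2\nu^6\right]^2$ satisfies
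$$
p_a(C)\leq\frac{d^2}{2n}+\frac{d}{2n}(2\pi_X-2-n)+4\nu^6.
$$
\end{theorem}

The proof in \cite{DRS} first treats curves on a divisor of $X$, by
induction on its components and their multiplicities. It then projects
to $\mathbb P^3$ and runs Liu's iteration, which rests on wall-crossing
and on the generalized Bogomolov-Gieseker inequality of Macr\`i
\cite{Macri}. Later, Li, Liu, Perry and Zhao \cite{LLPZ} proved an
inequality of Bogomolov-Gieseker type on every smooth projective
$3$-fold, using tilt-stability and the Frobenius morphism. For smooth
$X$ they deduced genus bounds valid in all degrees.

\smallskip
$\bullet$ The purpose of this note is to show that Castelnuovo's method
suffices to prove Theorem \ref{old}, in the following stronger form.

\begin{theorem}\label{main}
Let $X\subseteq\mathbb P^r$ be a factorial projective $3$-fold of degree
$n$ such that $\mathcal O_X(1)$ generates $\operatorname{Pic}X$. Every
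closed subscheme $C\subset X$ of dimension $1$ and degree $d$ satisfies
\begin{equation}\label{bound}
p_a(C)\leq\frac{d^2}{2n}+\frac{d}{2n}(2\pi_X-2-n)+n^4.
\end{equation}
\end{theorem}

Theorem \ref{old} follows, because $n^4<4\nu^6$.

\smallskip
The idea is as follows. Let $h$ be the Hilbert function of the generic
hyperplane section of $C$. Suppose that, in degrees $t\geq n$ and $t+1$,
the first difference of $h$ takes the same value $s$, with $0<s\leq n$.
By Gotzmann's theorem, the equations of degree $\leq t$ of the section
then define a curve in the hyperplane. Differentiating with respect to
the hyperplane produces a surface $T\subset X$ whose section lies in
this curve. The hypothesis on $X$ forces $T\in|\mathcal O_X(1)|$, and
hence $s=n$ and $h(t)\geq nt+1-\pi_X$. This statement (Proposition
\ref{growth}) takes the place of uniform position, and (\ref{bound})
follows from it by summing over $t$. The curve $C$ is never projected or
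decomposed, and curves on a divisor need no separate treatment. Beyond
basic facts, we quote only the theorems of Macaulay and Gotzmann on
Hilbert functions of graded algebras (Theorem \ref{MG}).

\smallskip
The tools are not new. The use of Gotzmann's theorem to detect a curve
from the Hilbert function of a finite scheme is due to Bigatti, Geramita
and Migliore \cite{BGM}, extending work of Davis in the plane. Lifting
from a general hyperplane goes back to Laudal \cite{Laudal} and Strano
\cite{Strano}. Our Lemma \ref{lifting} is a version of the
differentiation argument used for this purpose by Green \cite{Green},
Cook \cite{Cook} and Fl\o ystad \cite{Floystad}. Related passages from a
curve in the hyperplane to a surface appear in \cite{CCD} and in
\cite[Section 5]{Cetal}. What we add is the observation that, on $X$,
these tools control the Hilbert function for an arbitrary subscheme $C$
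precisely enough to give the optimal linear term.

\smallskip
When $X$ is smooth and $K_X$ is trivial, adjunction gives $\pi_X=n+1$.
We therefore recover \cite[Corollary 1.4]{DRS} without its assumption on
$d$.

\begin{corollary}\label{CY}
If, in Theorem \ref{main}, $X$ is a smooth Calabi-Yau $3$-fold, then
$$
p_a(C)\leq\frac{d^2}{2n}+\frac d2+n^4.
$$
\end{corollary}

We work over $\mathbb C$. A $3$-fold is integral, and it is
\emph{factorial} if its local rings are unique factorization domains. A
\emph{curve} is any one-dimensional projective scheme; embedded and
isolated points are allowed.

\section{Bound for the Hilbert function of a hyperplane section}

This section leads to Proposition \ref{growth}. Since we shall
differentiate with respect to the coefficients of the hyperplane, we
take them to be indeterminates.

\begin{notations}\label{notations}
$(i)$ Put
$$
K=\mathbb C(a_0,\dots,a_r),\qquad R=K[x_0,\dots,x_r],\qquad
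\lambda=a_0x_0+\dots+a_rx_r.
$$
A homogeneous ideal $J\subseteq R$ defines a subscheme
$V(J)\subseteq\mathbb P^r_K$. The \emph{generic hyperplane} is
$H=V(\lambda)$.

\smallskip
$(ii)$ Let $Z\subseteq\mathbb P^r$ be a closed subscheme, with saturated
ideal $I_Z\subseteq\mathbb C[x_0,\dots,x_r]$ and Hilbert function $h_Z$.
Its generic hyperplane section is $Z_H=V(I_ZR+\lambda R)$. The
associated primes of $R/I_ZR$ are extended from those of $I_Z$. None of
them contains all the $x_i$, so none contains $\lambda$. Therefore
\begin{equation}\label{section}
\dim_K\bigl(R/(I_ZR+\lambda R)\bigr)_t=h_Z(t)-h_Z(t-1).
\end{equation}
In particular, the Hilbert polynomial of $Z_H$ is the first difference
of that of $Z$.

If $Z$ is integral of positive dimension, then $Z_H$ is integral.
Indeed, the subscheme $\{\lambda=0\}$ of $Z\times\mathbb A^{r+1}$ is a
vector bundle over $Z$, hence integral, and $Z_H$ is its generic fibre
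over $\mathbb A^{r+1}$.

\smallskip
$(iii)$ Given a curve $C\subseteq\mathbb P^r$ of degree $d$, let
$I\subset R$ be the saturation of $I_CR+\lambda R$. It is the ideal of
the finite scheme $C_H$, which has degree $d$ over $K$. Put
$$
h(t)=\dim_K(R/I)_t,\qquad \Delta(t)=h(t)-h(t-1).
$$
As $K$ is infinite, there are linear forms $\ell\in R$ vanishing at no
point of $C_H$. Any such $\ell$ is a non-zero-divisor on $R/I$, so
\begin{equation}\label{artinian}
\Delta(t)=\dim_K\bigl(R/(I,\ell)\bigr)_t.
\end{equation}
The algebra $R/(I,\ell)$ has dimension $d$ over $K$ and is generated in
degree $1$. Hence there is an integer $e\geq0$ such that
$\Delta(t)\geq1$ for $0\leq t\leq e$, and $h(t)=d$ for $t\geq e$.
\end{notations}

We begin with the inequality on which Castelnuovo's method is based
(compare \cite[Corollary 3.2]{EH} and \cite[Lemmas 2.3 and 2.4]{DRS}).

\begin{lemma}\label{castelnuovo}
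Every curve $C\subseteq\mathbb P^r$ of degree $d$ satisfies
$$
p_a(C)\leq\sum_{t=1}^{e}\bigl(d-h(t)\bigr)\leq\binom{d-1}{2}.
$$
\end{lemma}

\begin{proof}
By (\ref{section}) we have $h(t)\leq h_C(t)-h_C(t-1)$. So, for $k\gg0$,
$$
kd+1-p_a(C)=h_C(k)\geq1+\sum_{t=1}^kh(t),
$$
which gives the first inequality. The second holds because
$t+1\leq h(t)\leq d$ for $0\leq t\leq e$.
\end{proof}

We need Macaulay's bound and Gotzmann's persistence theorem
\cite{Macaulay}, \cite{Gotzmann}; see also \cite[Theorems 4.2.10 and
4.3.3]{BH}. Both hold over any field. We use only the case $s\leq t$, in
which Macaulay's number $s^{\langle k\rangle}$ equals $s$ for all
$k\geq t$.

\begin{theorem}[Macaulay, Gotzmann]\label{MG}
Let $t\geq1$, and let $Q\subset R$ be an ideal generated by forms of
degree $\leq t$. Suppose that $s=\dim_K(R/Q)_t$ is at most $t$. Then
$\dim_K(R/Q)_{t+1}\leq s$. If equality holds, then $\dim_K(R/Q)_k=s$ for
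all $k\geq t$.
\end{theorem}

To pass from $H$ back to $\mathbb P^r$, we use the derivations of $R$
given by
$$
D_{ij}=x_i\frac{\partial}{\partial a_j}
-x_j\frac{\partial}{\partial a_i},\qquad 0\leq i,j\leq r.
$$
They map $R_k$ to $R_{k+1}$, and they annihilate both $\lambda$ and
$\mathbb C[x_0,\dots,x_r]$.

\begin{lemma}\label{lifting}
Let $J\subset R$ be a homogeneous ideal which contains $\lambda$ and is
stable under all the $D_{ij}$. Assume that $\dim V(J)\geq1$. Then there
is an integral surface $T\subseteq\mathbb P^r$ such that
$T_H\subseteq V(J)$, and such that every form in
$J\cap\mathbb C[x_0,\dots,x_r]$ vanishes on $T$.
\end{lemma}

\begin{proof}
Renumber the coordinates so that $V(J)$ has positive dimension on the
chart $U=\{x_0\neq0\}$. Let $\Lambda=R/(x_0-1,\lambda)$ be the
coordinate ring of $H\cap U$, and put $B=\mathbb C[x_1,\dots,x_r]$.
Eliminating $a_0=-(a_1x_1+\dots+a_rx_r)$ exhibits $\Lambda$ as a
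localization of the polynomial ring $B[a_1,\dots,a_r]$. For $j\geq1$,
the derivation $D_{0j}$ descends to $\Lambda$, and it acts on this
polynomial ring as $\partial/\partial a_j$.

It follows that the ideal $\mathfrak a=J\Lambda\cap B[a_1,\dots,a_r]$ is
stable under every $\partial/\partial a_j$. If $f\in\mathfrak a$, then
Taylor's formula
$$
f|_{a=0}=\sum_{\alpha\in\mathbb N^r}\frac{(-a)^\alpha}{\alpha!}\,
\frac{\partial^{|\alpha|}f}{\partial a^\alpha}
$$
shows that the constant coefficient of $f$ lies in $\mathfrak a$.
Applying this to the derivatives of $f$, we see that all coefficients of
$f$ lie in $\mathfrak b=\mathfrak a\cap B$. Hence
$J\Lambda=\mathfrak a\Lambda=\mathfrak b\Lambda$. In other words,
$$
V(J)\cap U=W_H\cap U,
$$
where $W\subseteq\mathbb P^r$ is the closure of the affine scheme
defined by $\mathfrak b$.

Since $\dim W_H\geq1$, we have $\dim W\geq2$. Choose an integral surface
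$T\subseteq W$ that meets $U$. Then $T_H$ is an integral curve, with
only finitely many points outside $U$. So $T_H$ is the closure of
$T_H\cap U$, and it is contained in $V(J)$. Finally, setting $x_0=1$ in
a form of $J\cap\mathbb C[x_0,\dots,x_r]$ gives an element of
$\mathfrak b$, so the form vanishes on $T$.
\end{proof}

We can now bring in the hypotheses on $X$.

\begin{proposition}\label{growth}
Let $C\subset X$ be as in Theorem \ref{main}. Let $t\geq n$ be an
integer such that $\Delta(t)\leq n$.

\smallskip
1) One has $\Delta(t+1)\leq\Delta(t)$.

\smallskip
2) If $\Delta(t+1)=\Delta(t)>0$, then $\Delta(t)=n$ and
$h(t)\geq nt+1-\pi_X$.
\end{proposition}

\begin{proof}
Put $s=\Delta(t)$, and let $J$ be the ideal generated by the forms of
degree $\leq t$ in $I$. Note that $\lambda\in J$. Choose a linear form
$\ell$ vanishing at no point of $C_H$ and at no isolated point of
$V(J)$. The surjection
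\begin{equation}\label{surjection}
R/(J,\ell)\longrightarrow R/(I,\ell)
\end{equation}
is bijective in degree $t$. As $s\leq t$, formula (\ref{artinian}) and
Theorem \ref{MG} give
$$
\Delta(t+1)\leq\dim_K\bigl(R/(J,\ell)\bigr)_{t+1}\leq s.
$$
This proves 1). From now on assume that $\Delta(t+1)=s>0$.

\smallskip
\textbf{Step 1.} \emph{The scheme $V(J)$ has positive dimension.}

By Theorem \ref{MG}, we have $\dim_K(R/(J,\ell))_k=s>0$ for all
$k\geq t$. So $V(J)$ meets $V(\ell)$, and by the choice of $\ell$ it is
not finite. The same equality shows that
$\dim_K(R/J)_k\leq\dim_K(R/J)_{k-1}+s$ for $k>t$, whence
\begin{equation}\label{upper}
\dim_K(R/J)_k\leq h(t)+s(k-t)\qquad\text{for all }k\geq t.
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The ideal $J$ is stable under each $D=D_{ij}$.}

The derivation $D$ preserves $I_CR+\lambda R$, because it annihilates a
set of generators. It also commutes with multiplication by monomials in
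the $x_i$, so it preserves the saturation $I$. Hence $D$ maps the
generators of $J$ to forms of degree $\leq t+1$ in $I$. By the Leibniz
rule, it is enough to check that $I_{t+1}\subseteq J$.

Our assumption makes (\ref{surjection}) bijective in degree $t+1$. So
any $f\in I_{t+1}$ can be written as $f=g+\ell q$, with $g\in J_{t+1}$
and $q\in R_t$. Then $\ell q\in I$, so $q\in I_t\subseteq J$, and
$f\in J$.

\smallskip
\textbf{Step 3.} \emph{There is an integral surface $T\subset X$ with
$T_H\subseteq V(J)$.}

By Steps 1 and 2, Lemma \ref{lifting} applies to $J$. Let $T$ be the
surface it provides. A form of degree $\leq n$ in $I_X$ lies in $I$, and
hence in $J$ because $n\leq t$. So it vanishes on $T$. These forms
define $X$ as a set: for a point $p\notin X$, a general linear
projection to $\mathbb P^4$ maps $X$ onto a hypersurface of degree
$\leq n$ that misses the image of $p$. Therefore $T\subset X$.

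\smallskip
\textbf{Step 4.} \emph{Comparison of Hilbert polynomials.}

Since $X$ is factorial and $\mathcal O_X(1)$ generates
$\operatorname{Pic}X$, the ideal sheaf of $T$ in $X$ is isomorphic to
$\mathcal O_X(-m)$ for some $m\geq1$. Thus $T_H$ has degree $mn$. From
$T_H\subseteq V(J)$ and (\ref{upper}) we get
$$
\chi(\mathcal O_{T_H}(k))\leq h(t)+s(k-t)\qquad\text{for }k\gg0.
$$
The leading coefficients give $mn\leq s\leq n$, so $m=1$ and $s=n$. The
left-hand side is then the second difference of
$\chi(\mathcal O_X(k))$, which is $nk+1-\pi_X$. The constant terms now
give $h(t)\geq nt+1-\pi_X$.
\end{proof}

\section{Bound for the genus}

It remains to insert Proposition \ref{growth} into Lemma
\ref{castelnuovo}. We keep Notations \ref{notations}.

\begin{proof}[Proof of Theorem \ref{main}]
A general curve section of $X$ is integral by Bertini's theorem.
Together with Lemma \ref{castelnuovo}, this gives
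\begin{equation}\label{pi}
0\leq\pi_X\leq\binom{n-1}{2}.
\end{equation}
Put
$$
\kappa=2\pi_X-2-n,\qquad N=n(n-1),\qquad
\varepsilon(t)=nt+1-\pi_X-h(t).
$$
By Lemma \ref{castelnuovo}, and by completing the square in $e$,
\begin{equation}\label{square}
p_a(C)\leq e\Bigl(d+\frac\kappa2\Bigr)-\frac{ne^2}{2}
+\sum_{t=1}^e\varepsilon(t)
\leq\frac1{2n}\Bigl(d+\frac\kappa2\Bigr)^2+\sum_{t=1}^e\varepsilon(t).
\end{equation}
We bound the last sum in terms of $n$ alone, using
$$
\varepsilon(0)=-\pi_X\leq0,\qquad
\varepsilon(t)-\varepsilon(t-1)=n-\Delta(t).
$$
Divide the integers $1\leq t\leq e$ into the following three ranges,
some of which may be empty. By Proposition \ref{growth}, 1), they are
consecutive intervals, in the order listed.

\smallskip
$\bullet$ \emph{The range $t\leq n$.} Here $\Delta(t)\geq1$, so
$\varepsilon(t)\leq(n-1)t\leq N$. This range contributes at most
$\frac12N(n+1)$ to the sum.

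\smallskip
$\bullet$ \emph{The range $t>n$, $\Delta(t)>n$.} Here $\varepsilon$
drops at each step, so $\varepsilon(n+j)\leq N-j$. This range
contributes at most $\frac12N(N-1)$.

\smallskip
$\bullet$ \emph{The range $t>n$, $\Delta(t)\leq n$.} By Proposition
\ref{growth}, here $\Delta$ is non-increasing and takes each of the
values $1,\dots,n-1$ at most once. Hence
$$
\varepsilon(t)\leq N+\bigl(1+\dots+(n-1)\bigr)=\tfrac32N.
$$
Moreover, Proposition \ref{growth}, 2) gives $\varepsilon(t)\leq0$
unless $\Delta(t+1)<\Delta(t)$, and this happens for at most $n$ values
of $t$ in the range. So this range contributes at most $\frac32nN$.

\smallskip
The three bounds add up to $\frac12N(N+4n)=\frac12n^2(n-1)(n+3)$. Thus
(\ref{square}) yields
$$
p_a(C)\leq\frac{d^2}{2n}+\frac{d\kappa}{2n}+c,\qquad\text{where}\quad
c=\frac{\kappa^2}{8n}+\frac12n^2(n-1)(n+3).
$$
If $n\geq2$, then $|\kappa|\leq n^2$ by (\ref{pi}), and so
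$$
n^4-c\geq\frac{n^2}{8}(4n^2-9n+12)>0.
$$
If $n=1$, then $\kappa=-3$ and $c=\frac98$. Since $p_a(C)$ and
$\frac12(d^2-3d)$ are integers, $c$ may be replaced by $1$. In both
cases (\ref{bound}) follows.
\end{proof}

\begin{remark}
$(i)$ Factoriality and the assumption on $\operatorname{Pic}X$ are used
only in Step 4 of Proposition \ref{growth}. Some such assumption is
needed: if $n\geq2$ and $X$ contains a plane, then plane curves of large
degree violate (\ref{bound}).

\smallskip
$(ii)$ As noted in \cite{DRS}, the complete intersection of $X$ with a
hyperplane and a hypersurface has arithmetic genus
$\frac{d^2}{2n}+\frac{d\kappa}{2n}+1$. So the quadratic and linear terms
of (\ref{bound}) are optimal. We have not tried to optimize the constant
term. For smooth Calabi-Yau $3$-folds, constants linear in $n$ are
obtained in \cite[Theorem 1.5]{LLPZ} and, for $d\gg n$, in
\cite[Corollary 1.6]{DRS2}. The sharp constant $1$ is proved in
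\cite[Theorem 1.2]{DRS2} for Calabi-Yau complete intersections and
$d\gg n$.

\smallskip
$(iii)$ Lemma \ref{lifting} uses characteristic zero, through Taylor's
formula. This is also the setting of \cite{DRS}, whereas Liu's bound
\cite{Liu} holds in every characteristic.
\end{remark}

\end{document}
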